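\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Definition}[Proposition]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\ff{{\mathbf f}}
\def\gdim{\operatorname{gdim}}
\def\ch{\operatorname{ch}}
\def\Inv{\operatorname{Inv}}
\def\bi{{\boldsymbol i}}
\def\bj{{\boldsymbol j}}
\def\bk{{\boldsymbol k}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\La{\Lambda}

\begin{document}

\title[Top degrees of irreducible representations]{Top Degrees of Irreducible Representations of Khovanov-Lauda Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Ram classified the irreducible modules over simply laced Khovanov-Lauda algebras which live in a single degree. We extend their classification to all irreducible modules, in every symmetrizable type and over every field. The component of highest degree of an irreducible module is multiplicity free, each of its weights determines the module, and the sets of weights which arise are read off from the quantum Serre relations at $q=0$. In symmetric types we prove that the highest degree is the maximum, over the weights of the module, of $\sum\binom m2$, where $m$ ranges over the lengths of the runs of equal letters. In simply laced types we list the irreducible modules living in degrees $-1,0,1$ and give their characters.
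\end{abstract}
\maketitle

\section{Introduction}

The graded algebras $R_\al$ of Khovanov and Lauda \cite{KL1,KL2} and Rouquier \cite{R1} categorify one half of a quantum group. After a shift of grading, an irreducible $R_\al$-module $L$ has highest degree $t(L)$ and lowest degree $-t(L)$. For simply laced types, Kleshchev and Ram \cite[Theorem 3.4]{KR1} found all $L$ with $t(L)=0$. These \emph{homogeneous} modules have one dimensional weight spaces and are determined by any one of their weights. They are also the irreducible modules killed by the polynomial generators, and no weight of such a module has two equal adjacent letters.

In this note we remove the hypothesis $t(L)=0$. Theorem~\ref{TMain} says that the first two properties hold for the top degree component of \emph{every} irreducible module, in every symmetrizable type. It also identifies the sets of weights which occur. Theorem~\ref{TDegree} says that in symmetric types, over any field,
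$$
t(L)=\max\Big\{\sum_k\binom{n_k}{2}\ \Big|\ j_1^{n_1}\cdots j_m^{n_m}\text{ is a weight of }L\Big\}.
$$
It follows that $t(L)$ does not depend on the characteristic, and that $t(L)+1$ is the Loewy length of $L$ over the polynomial subalgebra. Theorem~\ref{TOne} makes the case $t(L)=1$ explicit in simply laced types. For non-symmetric types we prove only the inequality $\geq$ in the displayed formula; see \S\ref{SSOpen}.

Homogeneous modules have been studied further in, for example, \cite{FL,BNS,Ca}. Arbitrary irreducible modules have been classified by crystals \cite{LV}, by Lyndon words \cite{KR2} and by cuspidal systems \cite{Mc,K,TW}. The closest multiplicity one statement we know is the one for extremal words in \cite[\S2]{K}. As far as we know, the top degree component has not been described before.

Our main tool, Lemma~\ref{LSort}, imitates a familiar step of Harder-Narasimhan theory, in which two submodules are replaced by their sum and their intersection; compare the treatment of vertices of Newton polytopes in \cite{Fe}. The degrees in that lemma are values of the quadratic forms used by Lusztig \cite{Lu} and Reineke \cite{Re} to study tight monomials. The degree formula also relies on the geometric realization of $R_\al$ in \cite{VV,R2}.

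\section{Khovanov-Lauda algebras}

\subsection{Definition}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Choose positive integers $d_i$ so that the form $(\al_i,\al_j)=d_ia_{ij}$ on $\bigoplus_i\Z\al_i$ is symmetric. We speak of \emph{symmetric type} if all $d_i=1$, and of \emph{simply laced type} if moreover all $a_{ij}\geq-1$. Letters $i,j\in I$ are \emph{neighbors} if $a_{ij}<0$.

Fix $\al\in\bigoplus_i\Z_{\geq0}\al_i$ of height $n$, and let $I^\al$ be the set of words $\bi=i_1\cdots i_n$ with $\sum_r\al_{i_r}=\al$. The group $S_n$ acts on $I^\al$ by $(w\bi)_{w(r)}=i_r$. We write $[P]$ for $1$ or $0$ according as a statement $P$ is true or false, and we put $[2]_q=q+q^{-1}$.

Let $F$ be a field. Choose $Q_{ij}(u,v)=Q_{ji}(v,u)\in F[u,v]$ with $Q_{ii}=0$. For $i\neq j$ we require that $Q_{ij}$ is homogeneous of degree $-2(\al_i,\al_j)$ when $\deg u=2d_i$ and $\deg v=2d_j$, and that $u^{-a_{ij}}$ occurs in it. The algebra $R=R_\al$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in I^\al$, with sum $1$, by elements $y_1,\dots,y_n$ commuting with each other and with the $e(\bi)$, and by $\psi_1,\dots,\psi_{n-1}$. The remaining relations are
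\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r\psi_s=\psi_s\psi_r\quad(|r-s|>1),\\
(y_s\psi_r-\psi_ry_{s_r(s)})e(\bi)=[i_r=i_{r+1}]\,(\de_{s,r+1}-\de_{s,r})\,e(\bi),\\
\psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),
\end{gather*}
\begin{multline*}
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)\\
=[i_r=i_{r+2}]\,\frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}\,e(\bi).
\end{multline*}
The elements $e(\bi)$, $y_re(\bi)$ and $\psi_re(\bi)$ have degrees $0$, $2d_{i_r}$ and $-(\al_{i_r},\al_{i_{r+1}})$. Let $\tau$ be the anti-involution fixing the generators.

\subsection{Basis Theorem}
Define $\psi_w$ using some reduced expression of $w\in S_n$. The elements $\psi_wy_1^{m_1}\cdots y_n^{m_n}e(\bi)$ are a basis of $R$, see \cite[Theorem 2.5]{KL1} and \cite[Theorem 3.7]{R1}. Let $R^{<l}$ be the span of those with $\ell(w)<l$. A change of reduced expression changes $\psi_w$ by an element of $R^{<\ell(w)}$. Thus
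\begin{equation}\label{EFactor}
\psi_w-\psi_{w_k}\cdots\psi_{w_1}\in R^{<\ell(w)}\quad\text{if }w=w_k\cdots w_1\text{ and }\ell(w)=\textstyle\sum_j\ell(w_j).
\end{equation}
Put $\Inv(w)=\{(r,s)\mid r<s,\ w(r)>w(s)\}$. The degree of $\psi_we(\bi)$ is
$$
\deg(w,\bi):=-\sum_{(r,s)\in\Inv(w)}(\al_{i_r},\al_{i_s}).
$$
We call $u$ a \emph{right factor} of $w$ if $\ell(w)=\ell(wu^{-1})+\ell(u)$. This is equivalent to $\Inv(u)\subseteq\Inv(w)$.

\subsection{Modules and characters}
All modules are graded and finite dimensional. We write $M[k]$ for the component of degree $k$, and $M\langle k\rangle$ for $M$ with its degrees raised by $k$. Put $M_\bi=e(\bi)M$, and call $\bi$ a \emph{weight} of $M$ if $M_\bi\neq0$. The character of $M$ is $\ch M=\sum_\bi(\gdim M_\bi)e^\bi$, where $\gdim V=\sum_k(\dim V[k])q^k$.

Every irreducible graded $R$-module is finite dimensional and has a unique self-dual shift \cite{KL1,KL2}. The letters $L,L',L''$ will always denote self-dual irreducible modules. So $L$ has a non-degenerate bilinear form of degree zero with
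$$
\langle xv,v'\rangle=\langle v,\tau(x)v'\rangle\qquad(x\in R),
$$
and $\gdim L_\bi$ is \emph{bar-invariant}, that is, fixed by $q\mapsto q^{-1}$. Set
$$
t(L):=\max\{k\mid L[k]\neq0\},\qquad C(L):=\{\bi\mid L_\bi[t(L)]\neq0\}.
$$

Let $\ff=\bigoplus_\al\ff_\al$ be the $\Q(q)$-algebra generated by $\theta_i$, $i\in I$, subject to the quantum Serre relations. Let ${}_\cA\ff$ be its subalgebra over $\cA=\Z[q,q^{-1}]$ generated by the divided powers. Put $\theta_\bi=\theta_{i_1}\cdots\theta_{i_n}$. We use the categorification theorem in the following dual form.

\begin{Theorem}\label{TCat}{\rm(\cite{KL1,KL2,R1}; see also \cite{KK})}
For each $L$ there is a linear form $\chi_L$ on $\ff_\al$ with $\chi_L(\theta_\bi)=\gdim L_\bi$. These forms are an $\cA$-basis of $\operatorname{Hom}_\cA({}_\cA\ff_\al,\cA)$.
\end{Theorem}

In symmetric type, call $R$ \emph{geometric} if $F=\mathbb C$ and the $Q_{ij}=\pm(u-v)^{-a_{ij}}$ are the polynomials attached in \cite{VV} to a quiver with the given Cartan matrix. By \cite{VV,R2}, $R$ is then the equivariant Ext-algebra of a self-dual semisimple complex $\bigoplus_LL\otimes\mathcal P_L$, where the $\mathcal P_L$ are distinct simple perverse sheaves. Perverse sheaves have no negative extensions, so there are no maps of negative degree between the projective covers of the modules $L$. This has the following consequence.

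\begin{Theorem}\label{TPos}{\rm(\cite{VV,R2})}
Let $R$ be geometric, and let $N$ be a module with irreducible head $L\langle k\rangle$. Then every composition factor of $N$ has the form $L'\langle k'\rangle$ with $k'\geq k$.
\end{Theorem}

\subsection{Runs}\label{SSRuns}
Suppose that $\bi$ begins with $j_1^{n_1}\cdots j_m^{n_m}$, where $n_k\geq0$ and the letters $j_k$ need not be distinct. Put $h=\sum_kd_{j_k}\binom{n_k}2$, and let $w_0$ be the longest element of $S_{n_1}\times\dots\times S_{n_m}$. A tensor product of $m$ nil-Hecke algebras acts on $M_\bi$ for every module $M$. We recall three standard facts about it, cf.\ \cite[\S2.2]{KL1} and \cite[\S3.1]{R1}.

First, $\psi_{w_0}e(\bi)$ has degree $-2h$ and is fixed by $\tau$. Second, dual bases of the polynomial ring over the invariants give an identity
\begin{equation}\label{ENil}
e(\bi)=\sum_cp_c\,\psi_{w_0}\,p'_c\,e(\bi),\qquad\deg p_c+\deg p'_c=2h,
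\end{equation}
where $p_c,p'_c$ are homogeneous polynomials in $y_1,\dots,y_{n_1+\dots+n_m}$. Third, up to shift the only irreducible graded module is the coinvariant algebra, whose lowest and highest degrees are $0$ and $2h$.

Now write $\bi=j_1^{n_1}\cdots j_m^{n_m}$ with $n_k>0$ and $j_k\neq j_{k+1}$. The factors $j_k^{n_k}$ are the \emph{runs} of $\bi$. Define
$$
a(\bi):=\sum_kd_{j_k}\binom{n_k}2.
$$
Cutting the runs into smaller pieces cannot increase this sum. The third fact above gives:

\begin{Lemma}\label{LLower}
If $\bi$ is a weight of $L$, then some polynomial in $y_1,\dots,y_n$ acts on $L_\bi$ as a non-zero operator of degree $2a(\bi)$. Hence $a(\bi)\leq t(L)$, and equality implies $\bi\in C(L)$.
\end{Lemma}

\subsection{Leading classes}\label{SSLead}
As in \cite{KR1}, the transposition $s_r$ is \emph{admissible} for $\bi$ if $a_{i_ri_{r+1}}=0$. A \emph{component} is a class of words under admissible transpositions. We need a coarser relation. Let $\cO\subset\Q(q)$ be the local ring of functions regular at $q=0$, and set
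$$
\La_\al:=\sum_{\bi\in I^\al}\cO\,\theta_\bi\subset\ff_\al.
$$

\begin{Definition}{\rm
Write $\bi\equiv\bj$ if $\theta_\bi-\theta_\bj\in q\La_\al$, and $\bi\equiv0$ if $\theta_\bi\in q\La_\al$. A \emph{leading class} is a $\equiv$-class of words $\bi\not\equiv0$.}
\end{Definition}

Leading classes are computed from the Serre relations by linear algebra over $\cO$. They do not involve $F$ or the $Q_{ij}$. Since $\La_\al\La_{\al'}\subseteq\La_{\al+\al'}$, the relations $\bi\equiv\bj$ and $\bi\equiv0$ persist when letters are added on either side. The Serre relations give
\begin{equation}\label{EZero}
ij\equiv ji\quad\text{if }a_{ij}=0,\qquad\qquad iji\equiv0\quad\text{if }a_{ij}=-1.
\end{equation}
In particular, a leading class is a union of components.

\subsection{Sorting a permutation}\label{SSSort}
Let $\bi=j_1^{n_1}\cdots j_m^{n_m}$, where adjacent $j_k$ may be equal. For $1\leq r\leq n$, put $\be(r)=k$ if position $r$ lies in the $k$th factor. Let $w\in S_n$ satisfy $w\bi=\bi$, and set
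$$
\be^+(r)=\max\{\be(r),\be(wr)\},\qquad\be^-(r)=\min\{\be(r),\be(wr)\}.
$$
Let $n_k^\pm$ be the number of $r$ with $\be^\pm(r)=k$. Let $u^\pm\in S_n$ be the permutation which sorts the positions according to $\be^\pm$: for $r<s$ we have $u^\pm(r)<u^\pm(s)$ if and only if $\be^\pm(r)\leq\be^\pm(s)$.

\begin{Lemma}\label{LSort}
With this notation:
\begin{enumerate}
\item[(i)] $u^+$ and $u^-$ are right factors of $w$. Moreover, $u^\pm\bi=j_1^{n_1^\pm}\cdots j_m^{n_m^\pm}$ and $n_k^++n_k^-=2n_k$.
\item[(ii)] If all $n_k=1$ and $w\neq1$, then $\deg(u^+,\bi)+\deg(u^-,\bi)>\deg(w,\bi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $r<s$ and $wr<ws$, then $\be^\pm(r)\leq\be^\pm(s)$. So $\Inv(u^\pm)\subseteq\Inv(w)$. Since $i_r=i_{wr}$, the equality $\be^\pm(r)=k$ implies $i_r=j_k$. Finally, $\be^+(r),\be^-(r)$ is a rearrangement of $\be(r),\be(wr)$.

(ii) Here $\be(r)=r$. An inversion $(r,s)$ of $w$ is an inversion of $u^+$ exactly when $wr>s$, and of $u^-$ exactly when $ws<r$. So the difference $D=\deg(u^+,\bi)+\deg(u^-,\bi)-\deg(w,\bi)$ equals
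$$
D=\sum_{r,s}(\al_{i_r},\al_{i_s})\big([r\leq ws<wr\leq s]-[ws<r<s<wr]\big).
$$
As $w\bi=\bi$, we have $\sum_{r\leq k}\al_{i_r}=\sum_{wr\leq k}\al_{i_r}$ for $0\leq k\leq n$. Cancelling common terms, we may put
$$
\ga_k:=\sum_{r:\ r\leq k<wr}\al_{i_r}=\sum_{s:\ ws\leq k<s}\al_{i_s}.
$$
In $(\ga_k-\ga_{k+1},\ga_k)$, use the first expression in the left argument and the second in the right argument. For fixed $r,s$ the sum over $k$ telescopes, and we get
$$
\sum_{k=0}^{n-1}(\ga_k-\ga_{k+1},\ga_k)=\sum_{r<wr,\ ws<s}(\al_{i_r},\al_{i_s})\big([r\leq ws<wr]-[r\leq s<wr]\big)=D.
$$
Since $\ga_0=\ga_n=0$, this says that
$$
D=\frac12\sum_{k=1}^n(\ga_k-\ga_{k-1},\ga_k-\ga_{k-1}).
$$
Now $\ga_k-\ga_{k-1}=([k<wk]-[w^{-1}k<k])\,\al_{i_k}$, so every summand is non-negative. If $k$ is the least point moved by $w$, the summand is positive.
\end{proof}

\section{Top degree components}

\subsection{Maximal vectors}
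Let $R_{>0}$ be the span of the homogeneous elements of positive degree. A non-zero homogeneous vector $v\in M_\bi$ is \emph{maximal} if $R_{>0}v=0$. Such a vector is killed by all $y_r$, so $Rv$ is spanned by the vectors $\psi_wv$. For $\bi\in I^\al$ put
$$
V(\bi):=Re(\bi)/RR_{>0}e(\bi).
$$
This module has dimension at most $n!$. If it is non-zero, then it is generated by a maximal vector of weight $\bi$. Up to shift, every module generated by such a vector is a quotient of $V(\bi)$.

\begin{Proposition}\label{PMax}
Let $v$ be a maximal vector of weight $\bi$ and degree $k$, and let $N=Rv$. Then $N_\bi[k]=Fv$. Moreover, $N$ has irreducible head, and this head is of the form $L\langle k-t(L)\rangle$ with $\bi\in C(L)$.
\end{Proposition}

\begin{proof}
The space $N_\bi[k]$ is spanned by the $\psi_wv$ with $w\bi=\bi$ and $\deg(w,\bi)=0$. We show by induction on $\ell(w)$ that these lie in $Fv$. Let $w\neq1$. By Lemma~\ref{LSort}, $w$ has a right factor $u$ with $\deg(u,\bi)>0$. Then $\psi_uv=0$, and (\ref{EFactor}) gives $\psi_wv\in R^{<\ell(w)}v$. Comparing weights and degrees, we see that $\psi_wv$ is a combination of vectors $\psi_xv$ with $\ell(x)<\ell(w)$, $x\bi=\bi$ and $\deg(x,\bi)=0$. This completes the induction.

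A proper submodule of $N$ therefore has zero component in weight $\bi$ and degree $k$. The same is then true of the sum of all proper submodules, so the head is irreducible. The image of $v$ in the head is non-zero, and $N$ vanishes in degrees greater than $k$. The last assertion follows.
\end{proof}

\subsection{Classification of irreducible modules}
The following theorem holds for every symmetrizable type, every field and every choice of the $Q_{ij}$.

\begin{Theorem}\label{TMain}
The map $L\mapsto C(L)$ is a bijection from the isomorphism classes of self-dual irreducible $R_\al$-modules to the leading classes in $I^\al$. Moreover:
\begin{enumerate}
\item[(i)] $\dim L_\bi[t(L)]=1$ for all $\bi\in C(L)$;
\item[(ii)] $V(\bi)\neq0$ if and only if $\bi\not\equiv0$, and for $\bi\in C(L)$ the unique irreducible quotient of $V(\bi)$ is $L\langle-t(L)\rangle$.
\end{enumerate}
\end{Theorem}

\begin{proof}
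Let $\bi\in C(L)$. A non-zero vector of $L_\bi[t(L)]$ is maximal and generates $L$. So Proposition~\ref{PMax} gives (i), and it shows that $L\langle-t(L)\rangle$ is the head of $V(\bi)$. In particular, the sets $C(L)$ are pairwise disjoint. The same proposition shows that $V(\bi)=0$ if $\bi$ lies in none of them.

It remains to see that these sets are the leading classes. Let $\{\pi_L\}$ be the basis of $\ff_\al$ dual to $\{\chi_L\}$, so that $\theta_\bi=\sum_L(\gdim L_\bi)\pi_L$. Put $\La'=\bigoplus_L\cO\,q^{-t(L)}\pi_L$. By (i) and bar-invariance,
\begin{equation}\label{ELead}
q^{t(L)}\chi_L(\theta_\bi)\in[\bi\in C(L)]+q\Z[q].
\end{equation}
Hence $\theta_\bi\in\La'$. By disjointness, the image of $\theta_\bi$ in $\La'/q\La'$ is the basis vector $q^{-t(L)}\pi_L$ if $\bi\in C(L)$, and it is zero if $\bi$ lies in no $C(L)$. Every $C(L)$ is non-empty, so $\La_\al=\La'$ by Nakayama's lemma. The theorem follows.
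\end{proof}

We write $L(C)$ for the module with leading class $C$.

\begin{Lemma}\label{LSum}
The sum $\sum_Ct(L(C))$ over the leading classes in $I^\al$ does not depend on $F$ or on the $Q_{ij}$.
\end{Lemma}

\begin{proof}
Pick a word $\bi_C$ in each leading class, and let $X=(\chi_{L(C)}(\theta_{\bi_{C'}}))_{C,C'}$. By (\ref{ELead}), the lowest term of $\det X$ is $q^{-\sum_Ct(L(C))}$. By Theorem~\ref{TCat}, a change of $F$ and the $Q_{ij}$ multiplies $\det X$ by a unit $\pm q^k$ of $\cA$. Both determinants are bar-invariant and non-zero, so $k=0$.
\end{proof}

\subsection{The degree formula}

\begin{Theorem}\label{TDegree}
In symmetric type, for every field $F$ and every choice of the $Q_{ij}$,
$$
t(L)=\max\{a(\bi)\mid\bi\text{ is a weight of }L\}=\max\{a(\bi)\mid\bi\in C(L)\}.
$$
\end{Theorem}

\begin{proof}
By Lemma~\ref{LLower} it is enough to find a weight $\bi$ of $L$ with $a(\bi)\geq t(L)$. The same lemma gives $t(L(C))\geq\max_{\bi\in C}a(\bi)$ for all $C$. If equality holds for all $C$ when $R$ is geometric, then by Lemma~\ref{LSum} it holds for all $F$ and $Q_{ij}$. So we assume that $R$ is geometric. We use induction on $n$, the case $n\leq1$ being clear. Put $t=t(L)$.

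\smallskip
\emph{Step 1: choice of a maximal vector.}
Take a word $\bj i\in C(L)$, with last letter $i$, and let $R'=R_{\al-\al_i}$. This algebra acts on the sum of the weight spaces of $L$ whose weights end in $i$. Since $\bj i\not\equiv0$, we have $\bj\not\equiv0$. So $\bj\in C(L')$ for an irreducible $R'$-module $L'$. Put $t'=t(L')$. By induction there is $\bk\in C(L')$ with $a(\bk)=t'$. Then $\bi:=\bk i\equiv\bj i$ lies in $C(L)$.

Let $0\neq v\in L_\bi[t]$ and $N=R'v$. By Proposition~\ref{PMax} and Theorem~\ref{TMain}, the head of $N$ is $L'\langle t-t'\rangle$. Let $L''\langle k\rangle$ be a composition factor of $N$. Theorem~\ref{TPos} gives $k\geq t-t'$, and $N\subseteq L$ gives $k+t(L'')\leq t$. So the lowest degree of this factor is $k-t(L'')\geq2k-t\geq t-2t'$. Therefore
\begin{equation}\label{EBound}
N[k]=0\quad\text{for all }k<t-2t'.
\end{equation}

\smallskip
\emph{Step 2: choice of a permutation.}
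The vectors $\psi_wv$ span $L$, so we can choose $w$ of minimal length with $\langle v,\psi_wv\rangle\neq0$. Then $w\bi=\bi$, the vector $\psi_wv$ has degree $-t$, and $\langle v,R^{<\ell(w)}v\rangle=0$. By (\ref{EFactor}),
\begin{equation}\label{EPair}
\langle v,\psi_{w_k}\cdots\psi_{w_1}v\rangle\neq0\quad\text{if }w=w_k\cdots w_1\text{ and }\ell(w)=\textstyle\sum_j\ell(w_j).
\end{equation}
In particular, $u\bi$ is a weight of $L$ for every right factor $u$ of $w$.

If $w(n)=n$, then $\psi_wv\in N$, so $-t\geq t-2t'$ by (\ref{EBound}). In this case $t\leq t'=a(\bk)\leq a(\bi)$, and we are done. From now on let $w(n)\neq n$.

\smallskip
\emph{Step 3: a weight with long runs.}
Apply \S\ref{SSSort} to the factorization of $\bi$ into the runs of $\bk$ followed by the single letter $i$. Thus $n_m=1$ and $\sum_k\binom{n_k}2=t'$. We have $\be^+(r)=m$ exactly for $r=n$ and $r=w^{-1}(n)$, so $n_m^+=2$. The integers $\de_k=n_k^+-n_k=n_k-n_k^-$ have sum zero, and $\de_m=1$. Hence
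$$
\sum_k\binom{n_k^+}2+\sum_k\binom{n_k^-}2=2t'+\sum_k\de_k^2\geq2t'+2.
$$
Put $h=\sum_{k<m}\binom{n_k^+}2$. The first sum above is $h+1$, so the weight $u^-\bi$ of $L$ satisfies
$$
a(u^-\bi)\geq2t'+1-h.
$$
It remains to prove that $t\leq2t'+1-h$.

\smallskip
\emph{Step 4: the upper bound for $t$.}
The permutation $u=u^+$ fixes $n$ and sends $w^{-1}(n)$ to $n-1$. So $wu^{-1}$ sends $n-1$ to $n$. It follows that $w=xs_{n-1}u$, where $x,u\in S_{n-1}$ and the lengths add. The vectors $z=\psi_uv$ and $z'=\tau(\psi_x)v$ lie in $N$. Both have weight
$$
u\bi=j_1^{n_1^+}\cdots j_{m-1}^{n_{m-1}^+}\,i\,i.
$$
By (\ref{EPair}) we have $\langle z',\psi_{n-1}z\rangle\neq0$. In particular, $\deg z+\deg z'=2$.

Apply (\ref{ENil}) to the first $m-1$ factors of $u\bi$. These occupy the first $n-2$ positions, so $\psi_{w_0}$ and the polynomials in (\ref{ENil}) commute with $\psi_{n-1}$. We obtain homogeneous polynomials $p,p'$ with $\deg p+\deg p'=2h$ and
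$$
0\neq\langle pz',\psi_{n-1}\psi_{w_0}p'z\rangle=\langle\psi_{w_0}pz',\psi_{n-1}p'z\rangle.
$$
Thus $\psi_{w_0}p'z$ and $\psi_{w_0}pz'$ are non-zero vectors of $N$. Their degrees add up to $2+2h-4h$. Now (\ref{EBound}) gives $2-2h\geq2(t-2t')$, which is the required inequality.
\end{proof}

\subsection{Two consequences}
The first one extends the equivalence of `homogeneous' and `calibrated' in \cite[Corollary 3.2]{KR1}.

\begin{Corollary}\label{CLoewy}
In symmetric type, $t(L)$ is the largest $k$ such that some product $y_{r_1}\cdots y_{r_k}$ acts non-trivially on $L$.
\end{Corollary}

\begin{proof}
Such a product has degree $2k$, so it kills $L$ if $k>t(L)$. For $k=t(L)$ use Theorem~\ref{TDegree} and Lemma~\ref{LLower}.
\end{proof}

The isomorphism of \cite{BK} turns this into a statement which does not mention gradings. Let $D$ be an irreducible module over a symmetric group, in any characteristic. Then the Loewy length of $D$ over the algebra generated by the Jucys-Murphy elements is $1+\max a(\bi)$, where $\bi$ ranges over the residue sequences of $D$.

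\begin{Corollary}
In symmetric type, the number $t(C):=t(L(C))$ depends only on $C$. Let $\tilde L(C)$ be the irreducible modules for a second choice of $F$ and the $Q_{ij}$. Then
$$
\ch\tilde L(C)=\ch L(C)+\sum_{C':\ t(C')<t(C)}m_{CC'}\,\ch L(C'),
$$
where $m_{CC'}\in\cA$ is bar-invariant and has degree less than $t(C)-t(C')$.
\end{Corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{TDegree}. By Theorem~\ref{TCat} we have $\chi_{\tilde L(C)}=\sum_{C'}m_{CC'}\chi_{L(C')}$ with $m_{CC'}\in\cA$. These coefficients are bar-invariant because the characters are. The proof of Theorem~\ref{TMain} shows that $\{q^{t(C)}\chi_{L(C)}\}$ and $\{q^{t(C)}\chi_{\tilde L(C)}\}$ are bases of $\operatorname{Hom}_\cO(\La_\al,\cO)$, and by (\ref{ELead}) they agree modulo $q$. So $q^{t(C)-t(C')}m_{CC'}\in\de_{CC'}+q\Z[q]$. Together with bar-invariance this gives the result.
\end{proof}

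\subsection{Top degrees zero and one}
We first recover the classification of \cite{KR1}, now in every symmetrizable type. Call a component \emph{homogeneous} if none of its words has a factor $ii$, or a factor $iji$ with $a_{ij}=-1$.

\begin{Proposition}\label{PZero}
The leading classes $C$ with $t(L(C))=0$ are precisely the homogeneous components.
\end{Proposition}

\begin{proof}
Let $C$ be a homogeneous component. Every monomial in a Serre relation with $a_{ij}<0$ has one of the excluded factors. So $\theta_\bi\mapsto[\bi\in C]$ defines a linear form on $\ff_\al$, and this form maps $\La_\al$ to $\cO$. Hence no word of $C$ is congruent to $0$ or to a word outside $C$. Thus $C$ is a leading class, say $C=C(L)$. No word of $C$ has a factor $ii$, so no generator of $R$ lowers the degree of a vector in $L[t(L)]$. This subspace is therefore a submodule, and $t(L)=0$.

Conversely, if $t(L)=0$, then every component in $C(L)$ is homogeneous by Lemma~\ref{LLower} and (\ref{EZero}). By the first paragraph there is only one such component.
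\end{proof}

For the rest of this subsection the type is simply laced. A \emph{pair} in a word consists of two consecutive occurrences of a letter $i$. Its \emph{gap} is the number of entries between them which are neighbors of $i$. Admissible transpositions preserve gaps. They can be used to turn a pair of gap $0$ into a factor $ii$, and a pair of gap $1$ into a factor $iji$. So a component is homogeneous if and only if all gaps are at least $2$.

Call a word \emph{nearly homogeneous} if exactly one gap is $0$ and all other gaps are at least $2$. Let $\approx$ be the equivalence relation generated by admissible transpositions and the following replacements of factors:
\begin{align}
iiXi&\leftrightarrow iXii,\label{EM1}\\
ijji&\leftrightarrow jiij.\label{EM2}
\end{align}
In (\ref{EM1}), the word $X$ does not contain $i$, and exactly two of its entries are neighbors of $i$. In (\ref{EM2}), the letters $i$ and $j$ are neighbors. For a $\approx$-class $C$, let $C^0$ be the union of the components of all words $AijiB$ such that $i,j$ are neighbors and $AiijB$ or $AjiiB$ lies in $C$.

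\begin{Theorem}\label{TOne}
In simply laced type, the leading classes $C$ with $t(C)=1$ are precisely the $\approx$-classes all of whose words are nearly homogeneous. For such a class,
$$
\ch L(C)=(q+q^{-1})\sum_{\bi\in C}e^\bi+\sum_{\bi\in C^0}e^\bi.
$$
\end{Theorem}

\begin{proof}
We first check that $\bi\approx\bj$ implies $\bi\equiv\bj$. Expanding $[2]_q\theta_{ijij}$ by the Serre relations in two ways gives $\theta_{ijji}=\theta_{jiij}$. For (\ref{EM1}) we may assume that $X=jYk$, where $j,k$ are neighbors of $i$. Expanding $[2]_q\theta_{ijYiki}$ in two ways gives
$$
\theta_{iijYki}+\theta_{jiiYki}=\theta_{ijYiik}+\theta_{ijYkii}.
$$
The two middle words have a pair of gap $1$, so they are $\equiv0$ by (\ref{EZero}). Hence $iiXi\equiv iXii$.

Now let $C$ be a leading class with $t(C)=1$, and let $\bi\in C$. By (\ref{EZero}), no gap of $\bi$ is $1$. At most one gap is $0$, since otherwise the component of $\bi$ contains a word $\bj$ with $a(\bj)\geq2$. At least one gap is $0$ by Proposition~\ref{PZero}. So $C$ is a union of $\approx$-classes of nearly homogeneous words. It remains to show that each such $\approx$-class is a leading class with the stated character.

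So let $C$ be a $\approx$-class of nearly homogeneous words. It is disjoint from $C^0$, whose words have a gap $1$. Define a function $\chi$ on words to be $[2]_q$ on $C$, $1$ on $C^0$, and $0$ elsewhere. It is constant on components. We claim that, for neighbors $i,j$,
\begin{equation}\label{ESerre}
[2]_q\,\chi(AijiB)=\chi(AiijB)+\chi(AjiiB).
\end{equation}

To a nearly homogeneous word attach the product of the corresponding simple reflections in the Weyl group, omitting one member of the pair of gap $0$. By the braid relations this element is constant on $C$. So $AiijB$ and $AjiiB$ do not both lie in $C$. If one of them does, then (\ref{ESerre}) holds by the definition of $C^0$. We must show that one of them lies in $C$ whenever $AijiB\in C^0$.

Given a pair of gap $1$, turn it into a factor $iji$ and replace this factor by $iij$ or $jii$. Call the two results the \emph{resolutions} of the pair. They are well defined up to admissible transpositions, because a component is determined by its subsequences in two neighboring letters \cite[Proposition 2.3]{KR1}. We have to show that every pair of gap $1$ in a word $\bj\in C^0$ has a resolution in $C$.

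By left-right symmetry we may take $\bj=AijiB$ with $\bi=AiijB\in C$. The displayed pair has the resolution $\bi$. In passing from $\bi$ to $\bj$, only two gaps can decrease, each by one. One belongs to the next pair of letters $i$. The other belongs to the pair of letters $j$ ending at the displayed $j$. In particular, $\bj$ has no gap $0$, and there are two cases to consider.
\begin{enumerate}
\item[(a)] The first of these gaps is $1$ in $\bj$. Then $\bi=AiijYiB'$, where $Y$ contains no $i$ and exactly one neighbor of $i$. By (\ref{EM1}), $AijYiiB'\in C$. This word is a resolution of the pair in question.
\item[(b)] The second of these gaps is $1$ in $\bj$. After admissible transpositions we have $\bi=A'jiijB$ and $\bj=A'jijiB$. By (\ref{EM2}), $A'ijjiB\in C$. This word is a resolution of the pair in question.
\end{enumerate}
This proves (\ref{ESerre}). So $\chi$ defines a linear form on $\ff_\al$. The form $q\chi$ maps $\La_\al$ to $\cO$, and its value on $\theta_\bi$ at $q=0$ is $[\bi\in C]$. Hence $C$ is a leading class. Theorem~\ref{TDegree} gives $t(C)=1$.

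Finally, let $L=L(C)$. We show that $\gdim L_\bi=\chi(\bi)$ for all $\bi$. If $\bi$ has a gap $0$, then $\gdim L_\bi$ is divisible by $[2]_q$ by \S\ref{SSRuns}, so it equals $[2]_q[\bi\in C]=\chi(\bi)$. If $\bi$ has a gap $1$, the equality follows from the previous case and the Serre relation.

Suppose that all gaps of $\bi$ are at least $2$, and let $M$ be the sum of the $L_\bj$ over the component of $\bi$. Then $M\subseteq L[0]$, so all $y_r$ kill $M$. If $s_r$ is not admissible for $\bj$, then $\psi_rL_\bj\subseteq L_{s_r\bj}[1]$. This space is zero because $s_r\bj$ has no gap $0$. So $M$ is a proper submodule of $L$, and $L_\bi=0$, as required.
\end{proof}

For example, in type $A_2$ the class $\{1221,2112\}$ consists of two components. The corresponding module has character
$$
(q+q^{-1})(e^{1221}+e^{2112})+e^{1212}+e^{2121}.
$$

\subsection{What remains open}\label{SSOpen}
We have not proved Theorem~\ref{TDegree} for non-symmetric types. By Lemma~\ref{LSum} it would suffice to treat one field and one choice of the $Q_{ij}$. The missing ingredient is the bound (\ref{EBound}), which is the only place where geometry was used. Also, for top degrees greater than one we describe the leading classes only through the lattice $\La_\al$. We do not know a description by moves and forbidden patterns like that of Theorem~\ref{TOne}.

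\begin{thebibliography}{BNS}

\bibitem[BNS]{BNS}
C. Bowman, E. Norton and J. Simental, Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras; {\tt arXiv:1803.08736}.

\bibitem[BK]{BK}
J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras, {\em Invent. Math.} {\bf 178} (2009), 451--484.

\bibitem[Ca]{Ca}
E. Casbi, Equivariant multiplicities of simply-laced type flag minors; {\tt arXiv:2005.07051}.

\bibitem[Fe]{Fe}
J. Fei, Combinatorics of $F$-polynomials; {\tt arXiv:1909.10151}.

\bibitem[FL]{FL}
G. Feinberg and K.-H. Lee, Fully commutative elements of type $D$ and homogeneous representations of KLR-algebras; {\tt arXiv:1401.0845}.

\bibitem[KK]{KK}
S.-J. Kang and M. Kashiwara, Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras, {\em Invent. Math.} {\bf 190} (2012), 699--742.

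\bibitem[KL1]{KL1}
M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, {\em Represent. Theory} {\bf 13} (2009), 309--347.

\bibitem[KL2]{KL2}
M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups II, {\em Trans. Amer. Math. Soc.} {\bf 363} (2011), 2685--2700.

\bibitem[K]{K}
A. Kleshchev, Cuspidal systems for affine Khovanov-Lauda-Rouquier algebras, {\em Math. Z.} {\bf 276} (2014), 691--726.

\bibitem[KR1]{KR1}
A. Kleshchev and A. Ram, Homogeneous representations of Khovanov-Lauda algebras, {\em J. Eur. Math. Soc.} {\bf 12} (2010), 1293--1306.

\bibitem[KR2]{KR2}
A. Kleshchev and A. Ram, Representations of Khovanov-Lauda-Rouquier algebras and combinatorics of Lyndon words, {\em Math. Ann.} {\bf 349} (2011), 943--975.

\bibitem[LV]{LV}
A. Lauda and M. Vazirani, Crystals from categorified quantum groups, {\em Adv. Math.} {\bf 228} (2011), 803--861.

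\bibitem[Lu]{Lu}
G. Lusztig, Tight monomials in quantized enveloping algebras, {\em Israel Math. Conf. Proc.} {\bf 7} (1993), 117--132.

\bibitem[Mc]{Mc}
P. McNamara, Finite dimensional representations of Khovanov-Lauda-Rouquier algebras I: finite type, {\em J. reine angew. Math.} {\bf 707} (2015), 103--124.

\bibitem[Re]{Re}
M. Reineke, Monomials in canonical bases of quantum groups and quadratic forms, {\em J. Pure Appl. Algebra} {\bf 157} (2001), 301--309.

\bibitem[R1]{R1}
R. Rouquier, $2$-Kac-Moody algebras; {\tt arXiv:0812.5023}.

\bibitem[R2]{R2}
R. Rouquier, Quiver Hecke algebras and $2$-Lie algebras, {\em Algebra Colloq.} {\bf 19} (2012), 359--410.

\bibitem[TW]{TW}
P. Tingley and B. Webster, Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras, {\em Compos. Math.} {\bf 152} (2016), 1648--1696.

\bibitem[VV]{VV}
M. Varagnolo and E. Vasserot, Canonical bases and KLR-algebras, {\em J. reine angew. Math.} {\bf 659} (2011), 67--100.

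\end{thebibliography}
\end{document}
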